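\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{notation}[para]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{introcor}{Corollary}
\numberwithin{equation}{para}

\newcommand\HH{\mathbb H}
\newcommand\ZZ{\mathbb Z}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\area{area}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\arccosh{arccosh}
\newcommand\isom{\mathrm{Isom}_+(\HH^3)}

\title{Small optimal Margulis numbers force small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

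\begin{document}

\begin{abstract}
An orientable hyperbolic $3$-manifold for which a given $\lambda<\log3$ fails to be a Margulis number has volume at most
$$\pi\big(\tau-\log(1-\tau)-2\lambda\big),\qquad\text{where }\tau=2\tanh(\lambda/2).$$
There is also a bound that is independent of $\lambda$ and persists beyond $\log3$: the volume is less than $12$ if the optimal Margulis number is at most $\log3$, and less than $24$ if it is less than $1.109$. Shalen had obtained a non-explicit bound for each $\lambda<\log3$, and an explicit one for $\lambda<(\log3)/2$. It follows that if the optimal Margulis number is at most $\log 3$, then the fundamental group has rank at most $5$ and contains a rank-$2$ subgroup of index at most $12$.
\end{abstract}

\maketitle

\section{Introduction}

All hyperbolic $3$-manifolds in this paper are complete and orientable unless the contrary is stated. Such a manifold has the form $M=\HH^3/\Gamma$ with $\Gamma\le\isom$ discrete and torsion-free. I write $d$ for distance in $\HH^3$ and $\log$ for the natural logarithm.

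\begin{definition}
A number $\mu>0$ is a {\it Margulis number} for $M$ if any two elements of $\Gamma$ that move a common point of $\HH^3$ a distance less than $\mu$ commute. The {\it optimal Margulis number} $\mu(M)$ is the supremum of the Margulis numbers for $M$.
\end{definition}

Shalen \cite[Theorem A]{shalen} proved that for each $\lambda<\log3$ there is a constant $V_\lambda$ such that $\mu(M)<\lambda$ implies $\vol M\le V_\lambda$. His proof passes to a limit and applies the $\log3$ Theorem of Culler and Shalen \cite{cs}, and it gives no value for $V_\lambda$. In the smaller range $\lambda<(\log3)/2$ he obtained the explicit bound
$$\lambda\bigg(6+\frac{880}{\log3-2\lambda}\log\frac1{\log3-2\lambda}\bigg)$$
\cite[Theorem B]{shalen}. I know of no later improvement in the literature. For instance, Futer, Purcell and Schleimer \cite{fps} rely on the bound $52.78$ for $\lambda=0.29$, which comes from the sharper form \cite[Theorem 7.1]{shalen} of this estimate.

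The first result below, proved as Theorem \ref{thmA}, is explicit on the whole range of Shalen's Theorem A.

\begin{TheoremA}
Let $0<\lambda<\log3$, and set $\tau=2\tanh(\lambda/2)$, so that $\tau<1$. Every orientable hyperbolic $3$-manifold $M$ with $\mu(M)<\lambda$ satisfies
$$\vol M\le V(\lambda):=\pi\big(\tau-\log(1-\tau)-2\lambda\big).$$
\end{TheoremA}

For example, $V(0.29)<0.15$ and $V(1)<4.73$. In at least two places the bound is within a factor of $2$ of the truth. The Weeks manifold has volume $0.94\ldots$ and optimal Margulis number $0.77442\ldots$ \cite{ghht}, while $V(0.7745)<1.66$. The figure-eight knot complement has volume $2.02\ldots$ and two parabolic generators that move a common point by $\arccosh(3/2)=0.9624\ldots$, while $V(0.9625)<3.83$.

As $\lambda\to\log3$ the function $V(\lambda)$ grows like $\pi\log(1/(\log3-\lambda))$. One may ask whether the volumes themselves become unbounded. The second result, proved as Theorem \ref{thmB}, shows that they do not, and that $\log3=1.0986\ldots$ is not the end of the range.

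\begin{TheoremB}
Let $M$ be an orientable hyperbolic $3$-manifold. If $\mu(M)<1.099$, and in particular if $\mu(M)\le\log3$, then $\vol M<12$. If $\mu(M)<1.109$, then $\vol M<24$.
\end{TheoremB}

The next two statements are contained in Corollaries \ref{rank} and \ref{generic}. The first replaces the non-explicit constants in the corollaries to Shalen's Theorem A by absolute ones. The second was proved in \cite{generic} with $0.29$ in place of $0.82$.

\begin{introcor}
If $\mu(M)\le\log3$, then $\pi_1(M)$ has a rank-$2$ subgroup of index at most $12$, and $\rank\pi_1(M)\le5$.
\end{introcor}

\begin{introcor}
Up to isometry, only finitely many orientable hyperbolic $3$-manifolds have $\mu(M)<0.82$, and all of them are closed.
\end{introcor}

I do not determine the largest range of $\lambda$ on which a volume bound holds. It cannot extend past $\arccosh2=1.316\ldots$. Indeed, the matrices $\left(\begin{smallmatrix}1&1+i\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1+i&1\end{smallmatrix}\right)$ generate a discrete group which is free \cite{cjr}, hence of infinite covolume, and they move a common point by $\arccosh2$. Nor is there any reason to think that the constants $12$ and $24$ are optimal.

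Here is the idea of the proofs. Suppose that $\Gamma$ is generated by elements $x$ and $y$ represented by short loops at a point $p$, and let $N_R$ be the metric ball of radius $R$ about $p$ in $M$. I follow the quantity
$$\Phi(N_R)=\vol N_R+\tfrac12\area\partial N_R$$
as $R$ grows. While the two loops generate a free subgroup of $\pi_1(N_R)$, an inclusion-exclusion inequality along the Cayley tree bounds $\Phi(N_R)$ by an elementary function of $R$. If the loops are short, this function is eventually negative. So there is a critical radius at which a relation appears. From then on the components of $M-N_R$ carry abelian subgroups, and an isoperimetric inequality gives $\vol M\le\Phi(N_R)$. The length of the relation, which is the quantity estimated in \cite{shalen}, plays no role. For Theorem B the ball is replaced by a union of four lenses. The gain comes from the fact that four congruent caps cannot tile a sphere.

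Several ingredients are due to others. The passage from a relation to abelian complementary regions is a lemma of Shalen \cite{shalen}. The isoperimetric inequality is that of Agol and Liu \cite{al}, and its use here follows \cite{shalen}, which in turn builds on Cooper \cite{cooper}. The part of the tree inequality that concerns volume is a relative of Hunter's bound for the probability of a union \cite{hunter} and of the counting used in the theory of cost \cite{levitt}. The device of ordering the edges of a tree invariantly is taken from Mineyev \cite{mineyev}. The covering estimate on the sphere is Fejes T\'oth's \cite{ft}. The $\log3$ Theorem is not used. Rather, Theorem \ref{two} is a quantitative version of its two-parameter form \cite{accs}. (For a different approach to inequalities of that kind, see \cite{bm}.)

Sections \ref{gen} and \ref{three} are preliminary. The tree inequality is proved in Section \ref{tree}, and the critical radius is studied in Section \ref{critical}. Theorems A and B are proved in Sections \ref{concrete} and \ref{uniform}. Results of \cite{shalen} are numbered as in its arXiv version of October 2010.

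\section{General preliminaries}\label{gen}

In this section and in Section \ref{tree}, $X$ denotes a Riemannian $3$-manifold that is locally isometric to $\HH^3$ but need not be complete. The frontier of a set $E$ is written $\partial E$, its indicator function is $\one_E$, and area means $2$-dimensional Hausdorff measure.

\begin{definition}
A closed set $E\subset X$ is {\it globular} if every point of $X$ has a neighborhood, isometrically identified with an open subset of $\HH^3$, in which $E$ is empty or agrees with a set formed from finitely many closed balls by unions and intersections. For a compact globular set $E$, put
$$\Phi(E)=\vol E+\tfrac12\area\partial E.$$
\end{definition}

Finite intersections and locally finite unions of globular sets are globular. So is the image of a compact globular set under a local isometry.

\begin{lemma}\label{jump}
Let $(E_i)$ be a locally finite family of globular sets, and let $n_i$ be integers with $\sum n_i\one_{E_i}=0$. Then $\sum n_i\one_{\partial E_i}=0$ outside a set of area zero.
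\end{lemma}

\begin{proof}
The question is local, so only finitely many distinct balls are involved. The points lying on two or more of their boundary spheres form a set of area zero, and a point lying on none belongs to no $\partial E_i$. Suppose that $z$ lies on exactly one of the spheres, bounding the ball $B$. Near $z$, each $E_i$ is empty, or is the whole neighborhood, or agrees with $B$. The last case is the one in which $z\in\partial E_i$. Hence $\sum n_i\one_{\partial E_i}(z)$ is the difference between the values of $\sum n_i\one_{E_i}$ just inside and just outside $B$, which is $0$.
\end{proof}

\begin{lemma}\label{mono}
Let $E\subset X$ be compact and globular.
\begin{enumerate}[(a)]
\item If $q:X\to X'$ is a local isometry, then $\Phi(q(E))\le\Phi(E)$.
\item If $D:X\to\HH^3$ is a local isometry, and $K\subset E$ is a compact globular set which $D$ maps homeomorphically onto a convex set, then $\Phi(K)\le\Phi(E)$.
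\end{enumerate}
\end{lemma}

\begin{proof}
Since $q$ is open and $E$ is compact, $\partial q(E)\subset q(\partial E)$. This gives (a).

In (b) it suffices to compare areas. The map $D$ is injective on a neighborhood of $K$, so $\area\partial K=\area\partial D(K)$. Let $r:\HH^3\to D(K)$ be the nearest-point retraction, which is $1$-Lipschitz. Given $k\in\partial K$, take a ray from $D(k)$ that is an outward normal to a supporting plane of $D(K)$, and lift it to a geodesic starting at $k$. The lift can be prolonged for as long as it stays in the compact set $E$. It cannot stay there forever, because $D(E)$ is bounded. So it contains a point $z\in\partial E$, and $rD(z)=D(k)$. Thus the locally $1$-Lipschitz map $rD$ sends $\partial E$ onto a set containing $\partial D(K)$, and $\area\partial D(K)\le\area\partial E$.
\end{proof}

\begin{lemma}\label{lens}
Let $B\subset\HH^3$ be a closed ball of radius $R$, and let $L$ be its intersection with a ball of the same radius whose center is at distance $\ell$ from that of $B$, where $0<\ell\le2R$. Then
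$$\Phi(B)=\pi(e^{2R}-1-2R),\qquad\Phi(B)-\Phi(L)=\pi\big((1+e^{2R})\tanh(\ell/2)-\ell\big).$$
\end{lemma}

\begin{proof}
The first formula follows from $\vol B=\pi(\sinh2R-2R)$ and $\area\partial B=4\pi\sinh^2R$.

Set $h=\ell/2$, and use cylindrical coordinates $(\rho,\theta,z)$ about the line through the two centers. The volume element is $\sinh\rho\cosh\rho\,d\rho\,d\theta\,dz$, and $B=\{\cosh\rho\cosh z\le\cosh R\}$. The lens $L$ consists of two copies of the cap $B\cap\{z\ge h\}$. Hence
$$\vol B-\vol L=\int_{-h}^h\pi\Big(\frac{\cosh^2R}{\cosh^2z}-1\Big)dz=\pi(1+\cosh2R)\tanh h-\pi\ell.$$
The curved part of the frontier of each cap has area $2\pi\sinh^2R\,(1-\tanh h\coth R)$. So $\area\partial B-\area\partial L=2\pi\sinh2R\tanh h$, and the second formula follows.
\end{proof}

\section{Three-manifold preliminaries}\label{three}

\begin{para}\label{quoted}
I will use two topological results of Shalen about a hyperbolic $3$-manifold $M$.
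\begin{enumerate}[(i)]
\item If $\vol M=\infty$, then every non-abelian two-generator subgroup of $\pi_1(M)$ is free \cite[Proposition 3.14]{shalen}.
\item Let $K$ be a compact path-connected space whose fundamental group has rank $2$ and is not free. Let $h:K\to M$ be a map that is surjective on fundamental groups, and whose image is a polyhedron in some $C^1$ triangulation of $M$. Then for every component $C$ of $M-h(K)$, the image of $\pi_1(C)\to\pi_1(M)$ is abelian \cite[Lemma 6.3]{shalen}.
\end{enumerate}
\end{para}

The vector field in the next statement expresses the isoperimetric inequality of \cite[Lemma 4.4]{al} in the form that I need.

\begin{proposition}\label{field}
Let $M$ be a hyperbolic $3$-manifold with non-abelian fundamental group, let $O\subset M$ be open and connected, and let $F$ be a free group of rank $2$. Suppose that $\theta:F\to\pi_1(O)$ is a non-injective homomorphism whose composition with $\pi_1(O)\to\pi_1(M)$ is surjective. Then $\vol M<\infty$, and every open set $U\subset M-O$ carries a smooth unit vector field of divergence $2$.
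\end{proposition}

\begin{proof}
Since $F$ is Hopfian, a non-abelian proper quotient of $F$ has rank $2$ and is not free. This applies to $\pi_1(M)$, so $\vol M<\infty$ by \ref{quoted}(i). It also applies to $F/\langle\langle W\rangle\rangle$, where $W$ is a non-trivial element of $\ker\theta$. Let $K$ be the presentation complex of the latter group. Then $\theta$ is realized by a map $h:K\to O$. By simplicial approximation we may assume that $h(K)\subset O$ is a polyhedron in a smooth triangulation of $M$.

Let $C$ be a component of $U$. By \ref{quoted}(ii), the image $A$ of $\pi_1(C)$ in $\pi_1(M)$ is abelian, and $C$ lifts to $\HH^3/A$. Being abelian, discrete and torsion-free, $A$ fixes a point at infinity. Take this point to be $\infty$ in the upper half-space model, with height $z$. The field $-z\,\partial/\partial z$ is $A$-invariant and has length $1$ and divergence $2$. It induces the required field on $C$.
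\end{proof}

\begin{lemma}\label{equal}
If $M=\HH^3/\Gamma$ and $\mu(M)<\lambda$, then there are non-commuting elements $x,y\in\Gamma$ and a point $P\in\HH^3$ with $d(P,xP)=d(P,yP)=\lambda$.
\end{lemma}

\begin{proof}
For $s\in\Gamma$ let $T_s=\{Q:d(Q,sQ)\le\lambda\}$. By hypothesis there are non-commuting $x$ and $y$ that move a common point less than $\lambda$. Each of $T_x$ and $T_y$ is a horoball or a tube of positive radius about an axis. In particular it has connected frontier, and both the set and its frontier accumulate at infinity exactly at the fixed points of the isometry. Since $\Gamma$ is discrete and torsion-free, $x$ and $y$ have no common fixed point at infinity. So $\partial T_x\not\subset T_y$ and $\partial T_y\not\subset T_x$. If the two frontiers were disjoint, connectedness would give $\partial T_x\cap T_y=\partial T_y\cap T_x=\emptyset$. Then $T_x\cap T_y$ would be a non-empty proper subset of $\HH^3$ that is both open and closed. Hence we may take $P\in\partial T_x\cap\partial T_y$.
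\end{proof}

\section{Free groups and unions of balls}\label{tree}

\begin{proposition}\label{treeineq}
Let $F$ be a free group with finite basis $S$, acting freely and properly discontinuously on $X$ by isometries. Let $q:X\to X/F$ be the quotient map and let $D:X\to\HH^3$ be a local isometry. Let $\Omega\subset X$ be compact and globular. For each $s\in S$, let $K_s\subset\Omega\cap s\Omega$ be a compact globular set which $D$ maps homeomorphically onto a convex set. Then
$$\Phi(q(\Omega))\le\Phi(\Omega)-\sum_{s\in S}\Phi(K_s).$$
\end{proposition}

\begin{proof}
Let $T$ be the Cayley tree, with vertex set $F$ and with an edge $(w,s)$ from $w$ to $ws$ for each $w\in F$ and $s\in S$. A free group has a left-invariant total order. Ordering $S$ arbitrarily and $F\times S$ lexicographically, we get an $F$-invariant total order on the edges of $T$.

For an edge $e$, consider the forest made up of all vertices of $T$ and all edges smaller than $e$. The endpoints of $e$ lie in different components of this forest. Let $C^-_e$ and $C^+_e$ be the vertex sets of these components, and put
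$$W_e=\bigg(\bigcup_{w\in C_e^-}w\Omega\bigg)\cap\bigg(\bigcup_{w\in C_e^+}w\Omega\bigg).$$
Then $W_{we}=wW_e$ for $w\in F$, and $W_{(1,s)}\supset\Omega\cap s\Omega\supset K_s$.

By proper discontinuity, there is a bound on the distance in $T$ between any two vertices $w,w'$ with $w\Omega\cap w'\Omega\ne\emptyset$. Every path from $C_e^-$ to $C_e^+$ crosses $e$. It follows that $W_e$ is a finite union of sets $w\Omega\cap w'\Omega$ with $w$ and $w'$ within a bounded distance of $e$. So the $W_e$ form a locally finite family of compact globular sets.

I claim that
\begin{equation}\label{identity}
\one_{F\Omega}=\sum_{w\in F}\one_{w\Omega}-\sum_e\one_{W_e}.
\end{equation}
Fix $z\in X$, and let $Z$ be the finite set $\{w:z\in w\Omega\}$. We may assume that $Z\ne\emptyset$. We have $z\in W_e$ exactly when $Z$ meets both $C_e^-$ and $C_e^+$, and this can happen only for an edge of the finite subtree $T_Z$ spanned by $Z$. Build up $T_Z$ from its vertices by inserting its edges in increasing order, and count the components that meet $Z$. The count starts at $\#Z$ and ends at $1$. A reduced path in $T$ between vertices of $T_Z$ stays in $T_Z$. Hence inserting $e$ lowers the count by $1$ if $z\in W_e$, and otherwise leaves it unchanged. So $z$ lies in exactly $\#Z-1$ of the sets $W_e$, which proves (\ref{identity}).

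By Lemma \ref{jump}, the identity (\ref{identity}) remains true, off a set of area zero, when every set is replaced by its frontier. Integrate the first identity with respect to volume, and the second with respect to area, over a Borel fundamental domain for $F$. The edges $(1,s)$ represent the orbits of the free action of $F$ on edges, so the result is
$$\Phi(q(\Omega))=\Phi(\Omega)-\sum_{s\in S}\Phi(W_{(1,s)}).$$
Finally, $\Phi(W_{(1,s)})\ge\Phi(K_s)$ by Lemma \ref{mono}(b).
\end{proof}

\section{From a critical radius to a volume bound}\label{critical}

\begin{notation}\label{setup}
Let $x$ and $y$ be non-commuting elements of $\isom$ that generate a discrete, torsion-free group $\Gamma$. Let $M=\HH^3/\Gamma$, with quotient map $q$, and fix $P\in\HH^3$. Write $B_R$ for the closed ball of radius $R$ about $P$. For $s\in\{x^{\pm1},y^{\pm1}\}$, put
$$\ell_s=d(P,sP),\qquad L_s(R)=B_R\cap sB_R.$$
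I will work with two functions on $\HH^3$, each accompanied by a starting radius:
$$\begin{aligned}
g_1(Q)&=d(Q,P),&\rho_1&=\tfrac12\max(\ell_x,\ell_y);\\
g_2(Q)&=\max\big(d(Q,P),\ \min_s d(Q,sP)\big),\qquad&\rho_2&=\max(\ell_x,\ell_y).
\end{aligned}$$
Let $(g,\rho)$ denote either pair. The set $\Omega_R=\{g\le R\}$ is $B_R$ in the first case, and the union of the four lenses $L_s(R)$ in the second. In both cases $L_s(R)=sL_{s^{-1}}(R)\subset\Omega_R\cap s\Omega_R$.

The function $\tilde f=\min_{\gamma\in\Gamma}g\circ\gamma$ descends to a proper $1$-Lipschitz function $f$ on $M$. Put
$$N_R=\{f\le R\}=q(\Omega_R),\qquad O_R=\{f<R\},\qquad v(R)=\vol N_R.$$
For $R>\rho$, the open set $\{g<R\}$ is star-shaped about $P$ and contains the midpoints of the four segments $[P,sP]$. So $O_R$ is connected and contains the loops $q([P,xP])$ and $q([P,yP])$. These loops define a homomorphism
$$\theta_R:F\to\pi_1(O_R,q(P)),$$
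where $F$ is free on two letters $\hat x$ and $\hat y$. If $\theta_R$ is not injective, then neither is $\theta_{R'}$ for any $R'>R$. The {\it critical radius} of $g$ is
$$R_*=\inf\{R>\rho:\theta_R\text{ is not injective}\}\in[\rho,\infty].$$
\end{notation}

\begin{lemma}\label{cont}
On $(0,\infty)$ the function $v$ is continuously differentiable, and $v'(R)=\area\partial N_R$. In particular $\Phi(N_R)=v(R)+\frac12v'(R)$ is continuous in $R$.
\end{lemma}

\begin{proof}
Locally, $\tilde f$ is formed from finitely many of the functions $d(\cdot,\gamma P)$ by taking maxima and minima. Call a point of $\HH^3$ {\it regular} if it lies on no plane bisecting two points of $\Gamma P$. Near a regular point, $\tilde f$ coincides with a single function $d(\cdot,\gamma P)$. Almost every point of $\HH^3$ is regular, and so is almost every point of any given sphere. Hence $|\nabla f|=1$ almost everywhere, and $\{f=R\}$ differs from $\partial N_R$ by a set of area zero. By the coarea formula, $v(R)=\int_0^Ra$, where $a(R)=\area\partial N_R$.

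It remains to see that $a$ is continuous. As $\Gamma$ acts simply transitively on $\Gamma P$, the quotient $a(R)/\sinh^2R$ is the measure of the set of unit vectors $\omega$ at $P$ with $\tilde f(\exp R\omega)=R$. Fix $R$. For almost every $\omega$ the point $\exp R\omega$ is regular, and then the condition $\tilde f(\exp R'\omega)=R'$ holds either for all $R'$ near $R$ or for none. Continuity follows by dominated convergence.
\end{proof}

\begin{proposition}\label{before}
If $\rho<R<R_*$, then
$$\Phi(N_R)\le\Phi(\Omega_R)-\Phi(L_x(R))-\Phi(L_y(R)).$$
\end{proposition}

\begin{proof}
Choose $R'$ with $R<R'<R_*$, and let $(X,\tilde P)$ be the universal cover of $(O_{R'},q(P))$. The injection $\theta_{R'}$ makes $F$ a group of deck transformations of $X$. The map $X\to M$ lifts to a local isometry $D:X\to\HH^3$ with $D(\tilde P)=P$, and we have $D\hat x=xD$ and $D\hat y=yD$. The set $E=\{g<R'\}$ is simply connected, so $q|E$ lifts to a map $\iota:E\to X$ with $\iota(P)=\tilde P$. Since $D\iota$ is the identity, $\iota$ is an open embedding.

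The map $\iota'=\hat x\iota x^{-1}:xE\to X$ is another section of $D$. Let $m$ be the midpoint of $[P,xP]$. The loop $q([P,xP])$ lifts to a path from $\tilde P=\iota(P)$ to $\hat x\tilde P=\iota'(xP)$. By uniqueness of lifts, the two halves of this path are $\iota([P,m])$ and $\iota'([m,xP])$. Thus $\iota(m)=\iota'(m)$, and so the two sections agree on the connected set $L_x(R)$, which contains $m$. Consequently
$$\iota(L_x(R))\subset\iota(\Omega_R)\cap\hat x\,\iota(\Omega_R),$$
and the same holds for $y$.

Apply Proposition \ref{treeineq} to $\iota(\Omega_R)$ and the two lifted lenses. The local isometry $X/F\to M$ carries the image of $\iota(\Omega_R)$ onto $N_R$, so Lemma \ref{mono}(a) completes the proof.
\end{proof}

\begin{proposition}\label{after}
If $R_*<\infty$, then $\vol M\le\Phi(N_{R_*})$.
\end{proposition}

\begin{proof}
Let $R_*<R<R'<R''<T$. Proposition \ref{field}, applied to $O_R$, shows that $\vol M<\infty$ and that $M-N_R$ carries a unit vector field $Y$ of divergence $2$. Let $\psi$ be the continuous function which is $0$ outside $[R',T+1]$, is $1$ on $[R'',T]$, and is linear on the two remaining intervals. Then $\chi=\psi\circ f$ is Lipschitz with compact support in $M-N_R$. Therefore
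$$2\int\chi=-\int\langle\nabla\chi,Y\rangle\le\int|\nabla\chi|,$$
which gives
$$2\big(v(T)-v(R'')\big)\le\frac{v(R'')-v(R')}{R''-R'}+v(T+1)-v(T).$$
Let $T\to\infty$, so that $v(T)\to\vol M$. Then let $R$, $R'$ and $R''$ decrease to $R_*$. By Lemma \ref{cont}, we obtain $2(\vol M-v(R_*))\le v'(R_*)$.
\end{proof}

\section{A concrete bound for $\vol M$ when $\mu(M)<\log3$}\label{concrete}

With the notation of \ref{setup}, put $\tau=\tanh(\ell_x/2)+\tanh(\ell_y/2)$ and
$$G(R)=\pi\big(1+\tau-\ell_x-\ell_y+2R-(1-\tau)e^{2R}\big).$$
By Lemma \ref{lens}, for $R\ge\rho_1$ we have
$$G(R)=\Phi(B_R)-\Phi(L_x(R))-\Phi(L_y(R)).$$

\begin{proposition}\label{ball}
Let $R_1$ be the critical radius of $g_1$. If $\tau<1$, then $R_1<\infty$. Whenever $R_1<\infty$, we have $\vol M\le G(R_1)$.
\end{proposition}

\begin{proof}
Proposition \ref{before} gives $0\le\Phi(N_R)\le G(R)$ for $\rho_1<R<R_1$. If $\tau<1$, then $G(R)\to-\infty$ as $R\to\infty$, so $R_1$ is finite.

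Now suppose that $R_1<\infty$. By Proposition \ref{after} it is enough to show that $\Phi(N_{R_1})\le G(R_1)$. If $R_1>\rho_1$, this follows from Lemma \ref{cont}. If $R_1=\rho_1$, we may assume that $\ell_x\le\ell_y$, so that $L_y(\rho_1)$ is a single point. Apply Proposition \ref{treeineq} to the infinite cyclic group $\langle x\rangle$ acting on $\HH^3$, and then Lemma \ref{mono}(a) to the covering $\HH^3/\langle x\rangle\to M$. This gives $\Phi(N_{\rho_1})\le\Phi(B_{\rho_1})-\Phi(L_x(\rho_1))=G(\rho_1)$.
\end{proof}

\begin{theorem}\label{two}
Let $x,y\in\isom$ be non-commuting elements generating a discrete, torsion-free group, and suppose that they move a point $P$ by distances $\ell_x$ and $\ell_y$. If $\tau=\tanh(\ell_x/2)+\tanh(\ell_y/2)$ is less than $1$, then
$$\vol\big(\HH^3/\langle x,y\rangle\big)\le\pi\big(\tau-\log(1-\tau)-\ell_x-\ell_y\big).$$
\end{theorem}

\begin{proof}
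The right-hand side is the maximum of $G$ on the real line, attained when $e^{2R}=1/(1-\tau)$. Apply Proposition \ref{ball}.
\end{proof}

The hypothesis $\tau<1$ is equivalent to $1/(1+e^{\ell_x})+1/(1+e^{\ell_y})>1/2$. So it says precisely that the inequality of \cite{accs} for free groups is violated.

\begin{theorem}\label{thmA}
Let $0<\lambda<\log3$, and let $M=\HH^3/\Gamma$ be an orientable hyperbolic $3$-manifold with $\mu(M)<\lambda$. Then $\Gamma$ has a rank-$2$ subgroup of covolume at most $V(\lambda)$. In particular, $\vol M\le V(\lambda)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{two} to the elements and the point provided by Lemma \ref{equal}. The manifold $\HH^3/\langle x,y\rangle$ covers $M$.
\end{proof}

\section{A uniform bound for $\vol M$ when $\mu(M)\le\log3$, and its consequences}\label{uniform}

\begin{notation}\label{numbers}
Until the end of the proof of Theorem \ref{thmB}, $\lambda$ is one of the two numbers $1.099$ and $1.109$. Put $\kappa=0.0073$ in the first case and $\kappa=0.00795$ in the second, and let $t=\tanh(\lambda/2)$. In both cases
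$$\tfrac12<t<0.504,\qquad\tfrac43<\sinh\lambda<1.351,\qquad\cosh\lambda<1.681.$$
For $-1\le c\le1$, set
$$A(c)=\cosh\lambda-c\sinh\lambda=1+(t-c)\sinh\lambda.$$
Define a non-increasing function $k$ on $[-1,1]$ by
$$k(c)=\begin{cases}1-A(1/3)^{-2}&\text{if }c\le1/3,\\1-A(c)^{-2}&\text{if }1/3\le c\le t,\\0&\text{if }c\ge t.\end{cases}$$
\end{notation}

\begin{lemma}\label{sphere}
Let $e_1,\ldots,e_4$ be distinct points of the unit sphere $S^2$, and put $c(\omega)=\max_i\langle\omega,e_i\rangle$. Then $\int_{S^2}k(c(\omega))\,d\omega\ge4\pi\kappa$.
\end{lemma}

\begin{proof}
If the four points lie in a closed hemisphere, then $c(\omega)\le1/3$ on a cap of area $2\pi(1-\sqrt8/3)>0.35$. Since $A(1/3)>11/9$, we have $k>0.33$ there. The integral then exceeds $0.11$, which is more than $4\pi\kappa$.

Otherwise I use the case of four points in Fejes T\'oth's moment theorem on the sphere \cite[Chapter V]{ft}. It states that the integral of a non-decreasing function of the distance to the nearest of the four points is at least its value for the vertices of a regular tetrahedron. So we may assume that the $e_i$ are such vertices.

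The Voronoi cells are then equilateral triangles, each consisting of six congruent right triangles. Use polar coordinates about $e_i$, with the azimuth $\phi$ measured from the midpoint of a side. One of the right triangles is given by
$$0\le\phi\le\frac\pi3,\qquad c\ge C(\phi):=\frac{\cos\phi}{\sqrt{2+\cos^2\phi}},$$
and the area element is $dc\,d\phi$. Note that $C(\phi)\ge1/3$. Integrating with respect to $c$, we find
$$\int_{S^2}k(c(\omega))\,d\omega=24\int_0^{\pi/3}\eta\big(t-C(\phi)\big)\,d\phi,$$
where $\eta(a)=a^2/(a+1/\sinh\lambda)$ for $a\ge0$, and $\eta(a)=0$ for $a\le0$.

The function $\eta$ is convex and non-decreasing. The function $C$ is concave on $[0,\pi/3]$, being a concave increasing function of $\cos\phi$. So the integrand is convex and non-negative, and the midpoint rule bounds its integral from below. Use five intervals of length $\pi/36$ covering $[7\pi/36,\pi/3]$. We have $t>0.5$ and $1/\sinh\lambda<0.75$ when $\lambda=1.099$, and $t>0.50388$ and $1/\sinh\lambda<0.7404$ when $\lambda=1.109$. This gives the following values at the midpoints.
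$$\begin{array}{l|ccccc}
\phi&15\pi/72&17\pi/72&19\pi/72&21\pi/72&23\pi/72\\\hline
C(\phi)<&0.48926&0.46229&0.43106&0.39539&0.35516\\
\lambda=1.099:\ \eta>&0.00015&0.00180&0.00580&0.01280&0.02344\\
\lambda=1.109:\ \eta>&0.00028&0.00221&0.00652&0.01386&0.02487
\end{array}$$
The last two rows have sums $0.04399$ and $0.04774$, each greater than the corresponding $6\kappa$. Hence the integral over $S^2$ exceeds $24\cdot(\pi/36)\cdot6\kappa=4\pi\kappa$.
\end{proof}

\begin{lemma}\label{gain}
In the setting of \ref{setup}, suppose that $\ell_x=\ell_y=\lambda$, and let $\Omega_R$ be the union of the four lenses $L_s(R)$. If $u=e^{2R}$ is at least $50$, then
$$\Phi(\Omega_R)\le\Phi(B_R)-\pi\kappa u+\frac{10}u.$$
\end{lemma}

\begin{proof}
We have $\sinh^2R\ge12$, and in particular $R>\lambda$. So $P$ is interior to each ball $sB_R$. Consider a ray from $P$ whose angle with $[P,sP]$ has cosine $c$. It leaves $sB_R$ at the distance $r=r(c)$ determined by
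\begin{equation}\label{cosines}
\cosh R=\cosh\lambda\cosh r-c\sinh\lambda\sinh r.
\end{equation}
The function $r(c)$ is increasing, and it equals $R$ at $c_0=t\coth R$. Let $\alpha$ be the angle between the ray and the outward normal of $sB_R$ at the exit point. The laws of cosines and sines give
$$\cos\alpha=\frac{\cosh R\cosh r-\cosh\lambda}{\sinh R\sinh r}>0,\qquad\sin^2\alpha=\frac\sigma{\sinh^2R},$$
where $\sigma=(1-c^2)\sinh^2\lambda$. The contribution of this direction to $\Phi(sB_R)$, per unit solid angle at $P$, is
$$J(c)=\int_0^r\sinh^2a\,da+\frac{\sinh^2r}{2\cos\alpha}
=\frac{e^{2r}-1-2r}4+\frac{\sinh^2r}2\Big(\frac1{\cos\alpha}-1\Big).$$
The corresponding quantity for $B_R$ is the constant $b=(u-1-2R)/4$.

Let $e_1,\ldots,e_4$ be the directions from $P$ to the four points $sP$, and define $c(\omega)$ as in Lemma \ref{sphere}. The set $\Omega_R$ is star-shaped about $P$, with radial function $\min(R,r(c(\omega)))$. Hence
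\begin{equation}\label{polar}
\Phi(\Omega_R)=\int_{S^2}j(c(\omega))\,d\omega,\qquad\text{where }j(c)=\begin{cases}J(c)&\text{if }c\le c_0,\\b&\text{if }c>c_0.\end{cases}
\end{equation}
I will establish three facts about $J$.

\smallskip
{\it (1) The function $J$ is increasing.} It suffices to check that
$$\frac{\sinh^2r}{\cos\alpha}=\frac{\sinh R\sinh^3r}{\cosh R\cosh r-\cosh\lambda}$$
increases with $r$. Its derivative has the sign of $\cosh R\,(2\cosh^2r+1)-3\cosh\lambda\cosh r$. This is positive, because $R>\lambda$ and $2\cosh^2r+1\ge3\cosh r$.

\smallskip
{\it (2) For $c\le t$ we have $J(c)\le b-uk(c)/4$.} By (1) we may assume that $1/3\le c\le t$. Then $A=A(c)$ satisfies $1\le A<1.231$, and $1.32<\sigma<1.63$. Put
$$w=\sqrt{\sinh^2R-\sigma},\qquad z=\cosh R+w,\qquad\beta=e^R-z=\sinh R-w.$$
Solving (\ref{cosines}) as a quadratic in $e^r$ gives $e^r=z/A$. Also $\cos\alpha=w/\sinh R$, so that $1/\cos\alpha-1=\beta/w$. Using $\sinh r\le e^r/2$ and $u\ge z^2+2\beta z$, we obtain
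$$4J(c)\le\frac{z^2}{A^2}\Big(1+\frac\beta{2w}\Big)-1-2r
\le\frac u{A^2}-\frac{\beta z}{A^2}\Big(2-\frac z{2w}\Big)-1-2r.$$
Since $w^2>10$ and $\cosh^2R=w^2+1+\sigma$, we have $z/(2w)<1.1$. Moreover $\beta z\ge\beta(\sinh R+w)=\sigma$. So
$$\frac{\beta z}{A^2}\Big(2-\frac z{2w}\Big)>\frac{0.9\cdot1.32}{1.231^2}>0.7.$$
On the other hand, $\beta/z\le\sigma/(4w^2)<0.041$, and so
$$2R-2r=2\log A+2\log(1+\beta/z)<0.416+0.082<0.5.$$
Therefore $4J(c)\le u/A^2-1-2R=4b-uk(c)$.

\smallskip
{\it (3) For $c\le c_0$ we have $J(c)\le b+0.37$.} By (1) we may take $c=c_0$. Then $r=R$, so $\sinh^2R\,(1-\cos\alpha)=\cosh\lambda-1<0.681$, and $\cos\alpha>0.94$. Thus
$$J(c_0)-b=\frac{\cosh\lambda-1}{2\cos\alpha}<0.37.$$

\smallskip
By (2) and (3), we have $j\le b-uk/4+0.37\cdot\one_{[t,c_0]}$. The set of $\omega$ with $t\le c(\omega)\le c_0$ is contained in four spherical zones, whose total area is
$$8\pi(c_0-t)=\frac{16\pi t}{u-1}<\frac{26}u.$$
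Since $4\pi b=\Phi(B_R)$, the conclusion follows from (\ref{polar}) and Lemma \ref{sphere}.
\end{proof}

\begin{theorem}\label{thmB}
Let $M=\HH^3/\Gamma$ be an orientable hyperbolic $3$-manifold. If $\mu(M)<1.099$, then $\Gamma$ has a rank-$2$ subgroup of covolume less than $12$. If $\mu(M)<1.109$, then $\Gamma$ has a rank-$2$ subgroup of covolume less than $24$. In particular, the same bounds hold for $\vol M$.
\end{theorem}

\begin{proof}
Let $\lambda$ be $1.099$ or $1.109$ accordingly, and choose $x$, $y$ and $P$ by Lemma \ref{equal}. Replacing $\Gamma$ by $\langle x,y\rangle$, we are in the setting of \ref{setup} with $\ell_x=\ell_y=\lambda$. Here $\tau=2t$ is greater than $1$. It is less than $1.0003$ in the first case, and less than $1.00778$ in the second. Let $R_1$ and $R_2$ be the critical radii of $g_1$ and $g_2$, and put $R_0=(\log50)/2$.

Suppose first that $R_1\le R_0$. Since $\tau>1$, the function $G$ is increasing, and Proposition \ref{ball} gives
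$$\vol M\le G(R_0)=\pi\big(1+\tau-2\lambda+\log50+50(\tau-1)\big).$$
This is less than $11.8$ in the first case and less than $12.9$ in the second.

Now suppose that $R_1>R_0$. Since $g_2\ge g_1$, each set $O_R$ defined by $g_2$ is contained in the one defined by $g_1$. Hence $R_2\ge R_1>R_0>\rho_2$. From here on, $N_R$ refers to $g_2$. For $R_0\le R<R_2$, Proposition \ref{before} and Lemma \ref{gain} give
$$0\le\Phi(N_R)\le G(R)-\pi\kappa u+\frac{10}u=H(u),$$
where $u=e^{2R}$ and
$$H(u)=\pi\big(1+\tau-2\lambda+\log u-\delta u\big)+\frac{10}u,\qquad\delta=1-\tau+\kappa.$$
We have $\delta>0.007$ in the first case and $\delta>0.00017$ in the second. So $H(u)\to-\infty$ as $u\to\infty$, and $R_2$ is finite. By Lemma \ref{cont} and Proposition \ref{after},
$$\vol M\le\Phi(N_{R_2})\le\sup_{u\ge50}H(u).$$

In the first case, $1+\tau-2\lambda<-0.1977$. The function $\log u-0.007u$ is less than $3.962$ for all $u$, and less than $3.906$ for $u\le100$. So $H(u)<11.83+0.1$ for $u\ge100$, and $H(u)<11.66+0.2$ for $50\le u\le100$. Thus $\vol M<12$.

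In the second case, $1+\tau-2\lambda<-0.21$ and $\log u-0.00017u<7.68$ for all $u$. So $H(u)<23.5+0.2$ for $u\ge50$, and $\vol M<24$.
\end{proof}

I conclude with the consequences announced in the introduction. Let $V_0=0.9427\ldots$ be the volume of the Weeks manifold, which is the least volume of an orientable hyperbolic $3$-manifold \cite{gmm,milley}.

\begin{corollary}\label{rank}
Let $M$ be an orientable hyperbolic $3$-manifold.
\begin{enumerate}[(a)]
\item If $\mu(M)<\lambda<\log3$, then $\pi_1(M)$ has a rank-$2$ subgroup of index at most $V(\lambda)/V_0$, and $\rank\pi_1(M)\le2+\log_2(V(\lambda)/V_0)$.
\item If $\mu(M)\le\log3$, then $\pi_1(M)$ has a rank-$2$ subgroup of index at most $12$, and $\rank\pi_1(M)\le5$.
\item If $\mu(M)<1.109$, then $\pi_1(M)$ has a rank-$2$ subgroup of index at most $25$, and $\rank\pi_1(M)\le6$.
\end{enumerate}
\end{corollary}

\begin{proof}
The index of a subgroup is its covolume divided by $\vol M$, and $\vol M\ge V_0$. So the bounds on the index follow from Theorems \ref{thmA} and \ref{thmB}. Adjoining a new element to a subgroup of finite index at least halves the index. Hence a group with a rank-$2$ subgroup of index $n$ has rank at most $2+\log_2n$, as in \cite[Proposition 2.2]{shalen}.
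\end{proof}

\begin{corollary}\label{generic}
Every orientable hyperbolic $3$-manifold $M$ with $\mu(M)<0.82$ is closed and has volume less than $2.01$. Up to isometry there are only finitely many such manifolds.
\end{corollary}

\begin{proof}
Theorem \ref{thmA} gives $\vol M\le V(0.82)<2.01$. A non-compact orientable hyperbolic $3$-manifold has volume at least $2.029$ \cite{cm}, so $M$ is closed. By the theorem of J\o rgensen and Thurston \cite[Chapter E]{bp}, an infinite sequence of distinct closed manifolds of volume less than $2.01$ would have a subsequence converging to a cusped manifold of volume at most $2.01$. There is no such manifold.
\end{proof}

\end{document}
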